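# A short construction of the Goodwillie tangent structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Burke and Ching proved that Lurie's tangent bundle extends to a tangent structure on the ∞-category of differentiable ∞-categories. We give a short proof in the same generality. To each Weil algebra we attach, functorially, an ordinary category of graded coalgebras in finite CW complexes. The tangent structure is a quotient of the resulting diagram of functor categories. The existence of this quotient can be checked one morphism at a time, using only the first excisive approximation.

## 1. The theorem

Categories are ∞-categories unless called ordinary. Let $\mathcal S$ be the category of finite pointed spaces, with zero object $*$. A functor is *excisive* if it takes pushout squares to pullback squares, and $P_1$ denotes excisive approximation.

A category is *differentiable* if it has finite limits and sequential colimits, and these commute. Let $\mathcal X$ be the category of differentiable categories and functors preserving sequential colimits. Lurie's tangent bundle [HA, §7.3.1], its action on functors, and its projection are
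$$TC=\operatorname{Exc}(\mathcal S,C),\qquad T(G)L=P_1(GL),\qquad p(L)=L(*).$$

### Weil algebras and tangent structures

We recall the definitions of [BBC, Chapters 1–3], which extend those of Rosický, Cockett–Cruttwell and Leung [R, CC, Le].

A *Weil algebra* is specified by a finite set $I$ partitioned into *blocks*:
$$A=\mathbb N[x_i: i\in I]/(x_ix_j: i,j\text{ in the same block}).$$
We write $W^I$ when there is at most one block, and $W=\mathbb N[x]/(x^2)$. The nonzero monomials of $A$ form a partial commutative monoid $M_A$, in which a product is defined when it is nonzero. We identify them with the subsets of $I$ that meet each block at most once.

A morphism $\phi:A\to B$ in $\mathrm{Weil}_\infty$ is a span $M_A\xleftarrow{s}N\xrightarrow{t}M_B$ of finite partial commutative monoids such that:

- **(W1)** for $n\in N$, every factorization $s(n)=m_1\cdots m_r$ with $r\ge0$ lifts uniquely to a factorization of $n$;
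- **(W2)** $nn'$ is defined if and only if $t(n)t(n')\ne0$.

Spans compose by pullback, and the 2-morphisms are isomorphisms of spans. The cartesian product of spans gives a symmetric monoidal structure $\otimes$ with unit $\mathbb N$.

By (W1), $s^{-1}(1)=\{1\}$. Also $t^{-1}(1)=\{1\}$: if $t(n)=1$, then $n^2$ is defined, so $s(n)^2\neq0$ and $s(n)=1$.

Call $E=s^{-1}(I)$ the set of *labels* of $\phi$, so that $\phi(x_i)=\sum_{s(k)=i}t(k)$. Since $s$ is a homomorphism, (W2) gives
$$t(k)t(l)=0\quad\text{whenever }s(k),s(l)\text{ lie in the same block.}\tag{1}$$
By (W1) and (W2), multiplication is a bijection
$$\{n\subseteq E: s\text{ maps }n\text{ bijectively to }m,\ \ t(k)t(l)\ne0\text{ for distinct }k,l\in n\}\ \cong\ s^{-1}(m).\tag{2}$$
Conversely, every diagram of finite sets $I\leftarrow E\to M_B$ satisfying (1) defines a morphism by (2), with union as the partial product. So $\operatorname{Map}(A,B)$ is the groupoid of such diagrams. Condition (1) concerns each block separately. Hence $\mathbb N$ is initial and $\otimes$ is the coproduct.

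A *tangent structure* on $\mathcal X$ is a monoidal functor
$$T^\bullet:(\mathrm{Weil}_\infty,\otimes)\to(\operatorname{End}(\mathcal X),\circ)$$
such that, for each $C\in\mathcal X$, the functor $A\mapsto T^AC$ takes the following squares to pullbacks:
$$
\begin{array}{ccc}W^{J\sqcup J'}&\to&W^J\\ \downarrow&&\downarrow\\ W^{J'}&\to&\mathbb N\end{array}
\qquad\qquad
\begin{array}{ccl}W^{\{x,y\}}&\xrightarrow{\ \mu\ }&W\otimes W\\ \downarrow&&\quad\downarrow{\scriptstyle 1\otimes\epsilon}\\ \mathbb N&\longrightarrow&\quad W.\end{array}\tag{3}
$$
The maps in the left square send the omitted generators to $0$. On the right, $W\otimes W=\mathbb N[a,b]/(a^2,b^2)$, $\mu(x)=ab$, $\mu(y)=b$, and $\epsilon:W\to\mathbb N$ is the augmentation.

### Statement

Call $L:\mathcal S^I\to C$ *$A$-excisive* if, for each block $U$ of $A$, it is excisive on $\mathcal S^U$ whenever the other variables are fixed. Let $P_A$ be the left adjoint to the inclusion of these functors (Lemma 4 below).

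Write $Y^m=\bigwedge_{j\in m}Y_j$. For $\phi:A\to B$, where $B$ has generating set $J$, define
$$\mathcal S^J\xrightarrow{\ \tau\ }\mathcal S^E\xrightarrow{\ \sigma\ }\mathcal S^I,\qquad \tau(Y)_k=Y^{t(k)},\qquad \sigma(Z)_i=\bigvee_{s(k)=i}Z_k,$$
and put $\tilde\phi=\sigma\tau$.

**Theorem** ([BBC, Theorems 7.15 and 9.23]). *There is a tangent structure on $\mathcal X$ with*
$$T^AC=\{A\text{-excisive functors }\mathcal S^I\to C\},\qquad T^A(G)L=P_A(GL),\qquad T^\phi L=P_B(L\tilde\phi).$$
*In particular, $T^W=T$ and $T^\epsilon=p$. The structure is cartesian: $\mathcal X$ has finite products and $T$ preserves them.*

### Previous work and what is new

The theorem and these formulas are due to Bauer, Burke and Ching. We use the revised version of [BBC], which introduced $\mathrm{Weil}_\infty$ following a correction by Nikolaus and Ramzi. Theirs is the only proof I know of. Ching's treatment of ∞-toposes [Ch] takes the theorem as input.

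The basic difficulty is that $\phi\mapsto\tilde\phi$ does not respect composition. For example, the composite $W\to W\otimes W\to W$ given by $x\mapsto ab$ and $a,b\mapsto x$ sends $x$ to $0$. The corresponding composite of functors is $Y\mapsto Y\wedge Y$.

In [BBC, Chapter 8], compatibility with composition is proved by induction on the Taylor tower, using Goodwillie's delooping theorem and the classification of homogeneous functors. Chapter 9 then supplies the higher coherences. It builds a new model of $\mathcal X$ from relative ∞-categories and $\mathrm{Ex}^\infty$, and defines an action of a strictified $\mathrm{Weil}_\infty$ on it simplex by simplex.

Two new steps replace these arguments.

1. **Give every monomial its own coordinate (§4).** This enlarges $\mathcal S^I$ to a category $K_A$ of coalgebras, which is functorial in $A$ by ordinary category theory. The category $T^AC$ is a quotient of $\operatorname{Fun}(K_A,C)$ and inherits all coherences.
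2. **Impose the relations one pair of labels at a time (§5).** This reduces the compatibility with Weil morphisms to the fact that an excisive functor is determined by its restrictions to the axes. No $P_n$ with $n>1$ appears.

The idea of working with whole functor categories and then localizing comes from [BBC]. So do the splittings used in Lemma 5(a) and §7. We assume no result of that paper.

### Background used

Besides general ∞-category theory, we use three standard facts.

**(A) Excisive approximation** ([G, §1], [HA, Theorem 6.1.1.10 and its proof]). For $C$ differentiable and $L:\mathcal S^U\to C$, put
$$\Theta L(X)=L(*)\times_{L(\Sigma X)}L(*).$$
The suspension square gives $\theta_L:L\to\Theta L$. The map
$$\eta:L\longrightarrow P_1L=\operatorname{colim}\big(L\xrightarrow{\theta_L}\Theta L\xrightarrow{\theta_{\Theta L}}\Theta^2L\to\cdots\big)$$
exhibits $P_1$ as left adjoint to the inclusion of the excisive functors.

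The formula shows that $P_1(Lg)\simeq(P_1L)g$ when $g:\mathcal S^V\to\mathcal S^U$ is right exact, that is, preserves finite colimits. Note also that excisive functors into $C$ are closed under finite limits and sequential colimits.

**(B) Stabilization** ([HA, 1.4.2.17, 1.4.2.21]). If $D$ has finite limits, the category $\operatorname{Exc}_*(\mathcal S,D)$ of excisive functors preserving the terminal object is stable. If $D$ is stable, evaluation at $S^0$ is an equivalence $\operatorname{Exc}_*(\mathcal S,D)\simeq D$.

**(C) Localization** ([HA, 1.3.4.7], [Ci, §7.1]). Let $\mathbf F$ be the ordinary category of finite pointed CW complexes and based continuous maps. Its localization at the homotopy equivalences is $\mathcal S$. Localization commutes with finite products, so $\mathbf F^I$ localizes to $\mathcal S^I$.

## 2. Quotients

A morphism $q$ in a category is an *epimorphism* if every map $\operatorname{Map}(q,z)$ is an inclusion of path components. Thus the space of factorizations of a given morphism through $q$ is empty or contractible. Equivalently, the square with sides $q,q,\mathrm{id},\mathrm{id}$ is a pushout. In particular, a natural transformation whose components are epimorphisms is an epimorphism.

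**Lemma 1.** *Let $F:\mathcal A\to\mathcal B$ be a functor, and choose an epimorphism $q_a:Fa\to Qa$ for each object $a$. Suppose that $q_b\circ Ff$ factors through $q_a$ for every $f:a\to b$.*

*(a) These choices extend, essentially uniquely, to a functor $Q$ and a natural transformation $q:F\to Q$.*

*(b) Suppose also that $F$ is a lax monoidal functor of monoidal categories, with structure maps $\lambda$. Assume that for all $a_1,\dots,a_r$ with $r\ge0$, the map $q_{a_1}\otimes\cdots\otimes q_{a_r}$ is an epimorphism and is equivalent, under its source, to $q_{a_1\otimes\cdots\otimes a_r}\circ\lambda$. Then $Q$ has a strong monoidal structure.*

*Proof.* (a) Form $\mathcal A\times_{\mathcal B}\operatorname{Fun}([1],\mathcal B)$ using $F$ and the source functor. Let $\mathcal Q$ be the full subcategory of objects equivalent to some $(a,q_a)$. The fibre of
$$\operatorname{Map}_{\mathcal Q}\big((a,q_a),(b,q_b)\big)\to\operatorname{Map}_{\mathcal A}(a,b)$$
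over $f$ is the space of factorizations of $q_b\circ Ff$ through $q_a$, so it is contractible. Hence $\mathcal Q\to\mathcal A$ is an equivalence. The required extensions are its sections.

(b) Give $\operatorname{Fun}([1],\mathcal B)$ the pointwise monoidal structure, and form the same pullback and full subobject in nonsymmetric ∞-operads. Over an operation $f:a_1\otimes\cdots\otimes a_r\to b$ of $\mathcal A$, the fibre is the space of factorizations of
$$q_b\circ Ff\circ\lambda\ \simeq\ Qf\circ q_{a_1\otimes\cdots\otimes a_r}\circ\lambda$$
through $q_{a_1}\otimes\cdots\otimes q_{a_r}$. This is contractible by hypothesis, so $\mathcal Q\to\mathcal A$ is an equivalence of operads.

Its inverse, followed by the target functor, makes $Q$ lax monoidal. The structure maps are the factorizations for $f=\mathrm{id}$, which are equivalences by hypothesis. ∎

Call $q:D\to D'$ in $\mathcal X$ a *reflection* if it has a fully faithful right adjoint $j$ that also lies in $\mathcal X$. A *$q$-equivalence* is a morphism inverted by $q$.

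A reflection is the localization at its $q$-equivalences [HTT, 5.2.7.12], and a functor $G$ inverting them factors as $(Gj)q$. Therefore $q$ is an epimorphism in $\mathcal X$, and a morphism of $\mathcal X$ factors through $q$ exactly when it inverts the $q$-equivalences.

Reflections are closed under composition and are preserved by $\operatorname{Fun}(K,-)$. A reflection is determined, up to equivalence under $D$, by the essential image of $j$.

## 3. Four lemmas on excisive functors

Fix $C\in\mathcal X$ and a finite set $I$. For $U\subseteq I$, call $L:\mathcal S^I\to C$ *$U$-excisive* if it is excisive on $\mathcal S^U$ whenever the other variables are fixed. Applying $P_1$ in the $U$-variables gives a reflection $P_U$ onto these functors. Call the maps it inverts *$U$-equivalences*. They are detected after fixing the variables outside $U$.

The first lemma is a form of the chain rule of Klein and Rognes [KR]. The retract argument follows Arone and Ching [AC, Proposition 3.1].

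**Lemma 2.** *For $G:C\to D$ in $\mathcal X$, postcomposition $G_*$ preserves $U$-equivalences.*

*Proof.* We may assume $U=I$. The comparison map for pullbacks is a natural transformation $\gamma:G_*\Theta\to\Theta G_*$ with $\gamma\circ G_*\theta\simeq\theta G_*$. Define $\gamma_n:G_*\Theta^n\to\Theta^nG_*$ by $\gamma_0=\mathrm{id}$ and $\gamma_{n+1}=\Theta\gamma_n\circ\gamma\Theta^n$. By naturality of $\theta$,
$$\gamma_{n+1}\circ G_*\theta\Theta^n\ \simeq\ \Theta\gamma_n\circ\theta G_*\Theta^n\ \simeq\ \theta\Theta^nG_*\circ\gamma_n.$$
So the $\gamma_n$ form a map of sequences. Since $G$ preserves sequential colimits, we obtain $\gamma_\infty:G_*P_1\to P_1G_*$ with $\gamma_\infty\circ G_*\eta\simeq\eta G_*$.

Apply $P_1$ to this identity. As $P_1\eta$ is invertible, $P_1G_*$ is a retract of $P_1G_*P_1$. The latter functor inverts $P_1$-equivalences, so the former does too. ∎

**Lemma 3.** *Let $f:\mathcal S^J\to\mathcal S^I$, $V\subseteq J$ and $U\subseteq I$. Suppose that, whenever the variables outside $V$ are fixed, the component $f_i$ is right exact for $i\in U$ and constant for $i\notin U$. Then precomposition $f^*$ takes $U$-equivalences to $V$-equivalences.*

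*Proof.* With those variables fixed, $f$ has the form $Y\mapsto(g(Y),X')$, where $g:\mathcal S^V\to\mathcal S^U$ is right exact and $X'\in\mathcal S^{I\setminus U}$ is fixed. By (A), $g^*$ commutes with $P_1$. ∎

**Lemma 4.** *For $U_1,\dots,U_r\subseteq I$, the composite $P=P_{U_r}\cdots P_{U_1}$ is a reflection onto the functors that are $U_a$-excisive for every $a$. A functor out of $\operatorname{Fun}(\mathcal S^I,C)$ inverts the $P$-equivalences if and only if it inverts the $U_a$-equivalences for every $a$.*

*Proof.* Applying $\Theta$ to $L$ in the $U$-variables gives a pullback of functors $Lf$, where $f$ applies $\mathrm{id}$, $\Sigma$ or the constant functor $*$ to each coordinate. If $L$ is $V$-excisive, then so is each such $Lf$. Hence $P_U$ preserves $V$-excisive functors for all $U$ and $V$, and $PL$ is $U_a$-excisive for every $a$.

A $U_a$-equivalence induces an equivalence on mapping spaces into any functor that is excisive in all the sets $U_1,\dots,U_r$. The map $L\to PL$ is a composite of such maps. So $P$ is the stated reflection, and every $U_a$-equivalence is a $P$-equivalence.

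Conversely, a functor inverting the $U_a$-equivalences for every $a$ inverts all the maps $L\to PL$, and hence all $P$-equivalences. ∎

Taking the $U_a$ to be the blocks of $A$ gives the reflection $P_A$.

**Lemma 5.** *(a) For $L:\mathcal S^U\to C$, let $L_k:\mathcal S\to C$ be its restriction to the $k$th axis, where the other coordinates are $*$. The following are equivalent:*

1. *$L$ is excisive.*
2. *$L$ is $\{k,l\}$-excisive for all $k,l\in U$, including $k=l$.*
3. *Each $L_k$ is excisive, and the collapse maps exhibit $L(X)$ as the fibre product of the objects $L_k(X_k)$ over $L(*)$.*

*(b) For $U\subseteq I$, a functor out of $\operatorname{Fun}(\mathcal S^I,C)$ inverts the $U$-equivalences if and only if it inverts the $\{k,l\}$-equivalences for all $k,l\in U$.*

*(c) Let $k\ne l$. If a map $\alpha$ in $\operatorname{Fun}(\mathcal S^I,C)$ is an equivalence at every $X$ with $X_k=*$ or $X_l=*$, then it is a $\{k,l\}$-equivalence.*

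*Proof.* (a) Constant squares are pushouts, so 1 implies 2. Finite limits of excisive functors are excisive, so 3 implies 1.

Assume 2. Form the cube obtained from $X$ by collapsing subsets of its coordinates to $*$. In its two varying coordinates, each 2-dimensional face is the pushout
$$\begin{array}{ccc}(X_k,X_l)&\to&(X_k,*)\\ \downarrow&&\downarrow\\ (*,X_l)&\to&(*,*).\end{array}$$
So $L$ takes each such face to a pullback. Pasting these pullbacks gives 3.

(b) Apply Lemma 4 to the subsets $\{k,l\}\subseteq U$. By (a), the resulting reflection is $P_U$.

(c) Fix the other variables. The two axis inclusions $\mathcal S\to\mathcal S^2$ are right exact, so by (A) the map $P_1\alpha$ is an equivalence on both axes. By condition 3 of (a), it is an equivalence everywhere. ∎

## 4. Coalgebras graded by monomials

For a Weil algebra $A$, define an ordinary category $\mathbf K_A$ as follows. An object is a family $(X_m)$ in $\mathbf F$, indexed by $m\in M_A\setminus\{1\}$, with comultiplications
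$$\delta:X_{m_1m_2}\to X_{m_1}\wedge X_{m_2}\qquad(m_1,m_2\ne1,\ \ m_1m_2\ne0)$$
that are strictly coassociative and cocommutative. A morphism is a family of maps commuting with $\delta$. It is a *weak equivalence* if each of these maps is a homotopy equivalence.

For $\phi=(M_A\xleftarrow{s}N\xrightarrow{t}M_B)$, define $\mathbf K_\phi:\mathbf K_B\to\mathbf K_A$ by
$$(\mathbf K_\phi X)_m=\bigvee_{s(n)=m}X_{t(n)}.$$
To define the comultiplication for $m=m_1m_2$ on the summand indexed by $n$, lift the factorization to $n=n_1n_2$ by (W1), and use
$$X_{t(n)}\xrightarrow{\ \delta\ }X_{t(n_1)}\wedge X_{t(n_2)}\hookrightarrow(\mathbf K_\phi X)_{m_1}\wedge(\mathbf K_\phi X)_{m_2}.$$
Uniqueness in (W1) gives coassociativity and cocommutativity. The functor $\mathbf K_\phi$ preserves weak equivalences.

For example, $\mathbf K_{W^I}=\mathbf F^I$, and an object of $\mathbf K_{W\otimes W}$ is a triple $(X,Y,Z)$ with a map $Z\to X\wedge Y$. The morphism $x\mapsto ab$ acts by $(X,Y,Z)\mapsto Z$. The morphism $a,b\mapsto x$ acts by $Y\mapsto(Y,Y,*)$. Their composite is now constant at $*$, as the relation $x^2=0$ requires.

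**Lemma 6.** *These constructions form a contravariant pseudofunctor from $\mathrm{Weil}_\infty$ to ordinary categories.*

*Proof.* If we forget comultiplications, this is the usual action of spans of finite sets on families in a category with finite coproducts. An isomorphism of spans permutes wedge summands. For a second span $M_B\xleftarrow{s'}N'\xrightarrow{t'}M_{B'}$, the composition constraint is the regrouping
$$\bigvee_{s(n)=m}\ \bigvee_{s'(n')=t(n)}X_{t'(n')}\ \cong\bigvee_{\substack{(n,n')\in N\times_{M_B}N'\\ s(n)=m}}X_{t'(n')}.$$
The permutations and the unit constraints clearly respect $\delta$. So does the regrouping, because a factorization of $m$ is lifted to $(n,n')$ by lifting along $s$, applying $t$, and lifting along $s'$. Forgetting $\delta$ is faithful, so the pseudofunctor axioms are inherited. ∎

Let $K_A$ be the ∞-categorical localization of $\mathbf K_A$ at the weak equivalences. Localization functors are epimorphisms in $\mathrm{Cat}_\infty$, so Lemmas 6 and 1(a) give a functor
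$$K:\mathrm{Weil}_\infty^{\mathrm{op}}\to\mathrm{Cat}_\infty.$$

To compare $K_A$ with $\mathcal S^I$, define
$$\pi_A:\mathbf K_A\rightleftarrows\mathbf F^I:e_A,\qquad \pi_A(X)=(X_i)_{i\in I},\qquad e_A(Y)_m=Y^m.$$
The comultiplications of $e_A(Y)$ are the canonical isomorphisms. We have $\pi_Ae_A=\mathrm{id}$. The iterated comultiplications $X_m\to\bigwedge_{i\in m}X_i$ define a natural coalgebra map $\nu:X\to e_A\pi_AX$, and both $\pi_A\nu$ and $\nu e_A$ are identities. Thus $\pi_A\dashv e_A$, with invertible counit.

Both functors preserve weak equivalences, so this adjunction descends to $K_A\rightleftarrows\mathcal S^I$. Precomposition gives an adjunction $e_A^*\dashv\pi_A^*$ with invertible counit, so $e_A^*$ is a reflection. Let $T^AC$ be the category of $A$-excisive functors. We obtain a reflection
$$q_A=P_Ae_A^*:\operatorname{Fun}(K_A,C)\longrightarrow T^AC,\qquad\text{with right adjoint }L\mapsto L\pi_A.\tag{4}$$

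## 5. Weil morphisms descend

**Proposition 7.** *For every $\phi:A\to B$, the functor $q_BK_\phi^*$ inverts the $q_A$-equivalences.*

*Proof.* Let $E$, $\sigma$ and $\tau$ be as in §1. The same formulas define $\sigma$ and $\tau$ on powers of $\mathbf F$. Put
$$\Phi=P_B\tau^*:\operatorname{Fun}(\mathcal S^E,C)\to T^BC.$$
Call $\{k,l\}\subseteq E$ *null* if $t(k)t(l)=0$. We allow $k=l$.

**Step 1. If $\{k,l\}$ is null, then $\Phi$ inverts the $\{k,l\}$-equivalences.**

Some block $V$ of $B$ meets both monomials $t(k)$ and $t(l)$. Let $U$ be the set of all labels $u$ for which $t(u)$ meets $V$.

For $u\in U$, the smash product $Y^{t(u)}$ contains exactly one $V$-variable, so it is right exact in the $V$-variables. For $u\notin U$, it contains none. By Lemma 3, $\tau^*$ takes $U$-equivalences to $V$-equivalences, which $P_B$ inverts. Since $k,l\in U$, Lemma 5(b) proves the claim.

**Step 2. The functor $\Phi\sigma^*$ inverts the $P_A$-equivalences.**

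Let $U$ be a block of $A$. By Lemma 3, $\sigma^*$ takes $U$-equivalences to $s^{-1}(U)$-equivalences. By (1), every pair in $s^{-1}(U)$ is null. So $\Phi$ inverts the $s^{-1}(U)$-equivalences, by Step 1 and Lemma 5(b). Now apply Lemma 4.

**Step 3. There is a natural equivalence $q_BK_\phi^*\simeq\Phi\sigma^*e_A^*$.**

For $Z\in\mathbf F^E$, distributivity gives
$$(e_A\sigma Z)_m=\bigwedge_{i\in m}\ \bigvee_{s(k)=i}Z_k\ \cong\ \bigvee_nZ^n,$$
where $n$ ranges over the subsets of $E$ that $s$ maps bijectively to $m$. Comultiplication splits $n$ into two subsets.

List the two-element null sets as $R_1,\dots,R_d$. Let $h_a(Z)\subseteq e_A\sigma Z$ consist of the summands for which $n$ contains none of $R_1,\dots,R_a$. This condition passes to subsets of $n$, so $h_a(Z)$ is a subcoalgebra. We obtain functors $\mathbf F^E\to\mathbf K_A$ and natural inclusions
$$h_d\subseteq\cdots\subseteq h_1\subseteq h_0=e_A\sigma.$$
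These functors preserve weak equivalences, so the chain descends to functors $\mathcal S^E\to K_A$.

The inclusion $h_a\subseteq h_{a-1}$ omits only summands with both $Z_k$ and $Z_l$ as smash factors, where $R_a=\{k,l\}$. It is therefore an isomorphism when $Z_k=*$ or $Z_l=*$. For any $L:K_A\to C$, Lemma 5(c) shows that $Lh_a\to Lh_{a-1}$ is a $\{k,l\}$-equivalence. By Step 1, $\Phi$ inverts it. Hence $\Phi h_d^*\simeq\Phi h_0^*$.

By (2), the summands of $h_d(\tau Y)_m$ are exactly the $Y^{t(n)}$ with $n\in s^{-1}(m)\subseteq N$. This gives $h_d\tau\cong\mathbf K_\phi e_B$, since on both sides comultiplication splits these smash products in the same way. Therefore
$$q_BK_\phi^*=P_B(K_\phi e_B)^*\simeq\Phi h_d^*\simeq\Phi h_0^*=\Phi\sigma^*e_A^*.$$

Finally, $e_A^*$ takes $q_A$-equivalences to $P_A$-equivalences by definition. Steps 2 and 3 now prove the proposition. ∎

## 6. The monoidal functor

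Put $F^AC=\operatorname{Fun}(K_A,C)$. We first apply Lemma 1(a) to $F:\mathrm{Weil}_\infty\times\mathcal X\to\mathcal X$ and the reflections (4). Its hypothesis can be checked in each variable separately. For a Weil morphism, it is Proposition 7. For $G$ in $\mathcal X$, we have $q_AG_*=P_AG_*e_A^*$, and this inverts the $q_A$-equivalences by Lemmas 2 and 4.

We obtain a functor $T^\bullet:\mathrm{Weil}_\infty\to\operatorname{End}(\mathcal X)$ and a natural transformation $q:F^\bullet\to T^\bullet$. The right adjoints in (4) compute the induced maps:
$$T^A(G)L=P_A(GL\pi_Ae_A)=P_A(GL),\qquad T^\phi L=P_B(L\pi_AK_\phi e_B)=P_B(L\tilde\phi).$$
These are the formulas in the theorem. Since $K_W=\mathcal S$, the functor $T^W$ is the tangent bundle, with the unique coherent functoriality that makes $P_1:\operatorname{Fun}(\mathcal S,-)\to T$ natural. The map $T^\epsilon$ is evaluation at $*$.

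Next we make $T^\bullet$ monoidal. The tensor products of $\mathrm{Weil}_\infty$ and of $(\mathrm{Cat}_\infty^{\mathrm{op}},\times)$ are coproducts, so every functor between them is canonically lax monoidal [HA, §2.4.3]. (This observation is also used in [Ch, §1].) The exponential law makes $K\mapsto\operatorname{Fun}(K,-)$ a monoidal functor $\mathrm{Cat}_\infty^{\mathrm{op}}\to\operatorname{End}(\mathcal X)$. Hence $F^\bullet$ is lax monoidal.

For $A=A_1\otimes\cdots\otimes A_r$, its structure map
$$\lambda:F^{A_1}\cdots F^{A_r}C=\operatorname{Fun}\Big(\prod_aK_{A_a},\,C\Big)\longrightarrow\operatorname{Fun}(K_A,C)$$
is precomposition with the functor $\rho:K_A\to\prod_aK_{A_a}$ that restricts a coalgebra to the monomials of each factor. We compare the two maps in Lemma 1(b) at an object $C$.

- Since $\rho e_A\simeq\prod_ae_{A_a}$, we have $q_A\lambda\simeq P_A(\prod_ae_{A_a})^*$. This is a reflection. The image of its right adjoint consists of the functors $L\circ\prod_a\pi_{A_a}$ with $L$ an $A$-excisive functor.
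- The horizontal composite of $q_{A_1},\dots,q_{A_r}$ is a composite of reflections, obtained by applying $q_{A_r}$ first and working outwards. Its right adjoint has the same image. Indeed, pullbacks in each $T^{A_a}D$ are pointwise, so currying identifies $T^{A_1}\cdots T^{A_r}C$ with the $A$-excisive functors.

For $r=0$, both maps are the identity, since $K_{\mathbb N}=*$.

The two natural transformations are thus componentwise epimorphisms, and are componentwise equivalent under their common source. By uniqueness in Lemma 1(a), applied with $\mathcal A=\mathcal B=\mathcal X$, they are equivalent under their source in $\operatorname{End}(\mathcal X)$. Lemma 1(b) now makes $T^\bullet$ monoidal.

## 7. The pullback axioms

It suffices to show that the squares (3) give pullbacks of categories. In a square in $\mathcal X$ that is a pullback of categories, the two functors out of the initial vertex preserve sequential colimits and jointly detect equivalences. A functor into that vertex therefore preserves sequential colimits exactly when its two composites do. So the square is a pullback in $\mathcal X$.

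The same argument shows that finite products of differentiable categories are products in $\mathcal X$. The functor $T$ preserves them because excision is checked in each factor. This proves the cartesian assertion.

### Reduction to fibres

Let $\mathcal D\subseteq\operatorname{Fun}(\mathcal S^I,C)$ be a full subcategory containing the constant functors and closed under pullbacks. Evaluation at $*$ is left adjoint to the inclusion of the constant functors. It follows that evaluation $\mathcal D\to C$ is a cartesian fibration: the cartesian lift of $c\to L(*)$ is
$$L\times_{L(*)}c\to L.$$
Precomposition with a functor preserving $*$ preserves these lifts. A map of cartesian fibrations that preserves cartesian lifts is an equivalence if it is so on each fibre [HTT, 2.4.4.4].

The fibre $\mathcal D_c$ consists of the functors $\mathcal S^I\to C_{/c}$ that preserve the terminal object and whose underlying functor lies in $\mathcal D$. Put
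$$\mathcal T=\operatorname{Exc}_*(\mathcal S,C_{/c}),$$
which is stable by (B). By Lemma 5(a), restriction to the axes is an equivalence
$$(T^{W^J}C)_c\simeq\mathcal T^J,\qquad\text{with inverse }(L_j)\mapsto\Big[X\mapsto\prod_jL_j(X_j)\Big].\tag{5}$$
Here and below, products of values are taken in $C_{/c}$.

### The left square of (3)

The functor $K$ takes this square to the square of coordinate inclusions among $*$, $\mathcal S^J$, $\mathcal S^{J'}$ and $\mathcal S^{J\sqcup J'}$. Restriction along these inclusions preserves excisive functors. So the excisive functors form a subdiagram of the square $F^\bullet C$, and $q$ maps this subdiagram by an equivalence to the square $T^\bullet C$.

We must therefore show that restriction gives an equivalence
$$\operatorname{Exc}(\mathcal S^{J\sqcup J'},C)\to\operatorname{Exc}(\mathcal S^J,C)\times_C\operatorname{Exc}(\mathcal S^{J'},C).$$
By (5), on the fibre over $c$ this is the equivalence $\mathcal T^{J\sqcup J'}\to\mathcal T^J\times\mathcal T^{J'}$.

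### The right square of (3)

The functor $C\to TC$ is the fully faithful inclusion of the constant functors, and $T^{1\otimes\epsilon}H=H(-,*)$. So the pullback is the full subcategory $\mathcal D\subseteq T^{W\otimes W}C$ of functors $H$ for which $H(-,*)$ is constant. The square is a pullback exactly when $T^\mu$ is an equivalence onto $\mathcal D$.

We have
$$(T^\mu L)(X,Y)=L(X\wedge Y,\,Y).$$
No approximation is needed here, since the right side is already excisive in each variable. The fibrewise criterion applies to this functor.

The fibre $\mathcal D_c$ consists of the functors $H:\mathcal S^2\to C_{/c}$ that are excisive in each variable and have $H(X,*)$ terminal for all $X$. Currying identifies it with $\operatorname{Exc}(\mathcal S,\mathcal T)$.

For $H:\mathcal S\to\mathcal T$, the map $H(X)\to H(*)$ has a natural section, induced by $*\to X$. Since $\mathcal T$ is stable, this gives a natural splitting $H\simeq\bar H\oplus H(*)$, where $\bar H=\operatorname{fib}(H\to H(*))$. Together with (B), we get equivalences
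$$\mathcal D_c\ \simeq\ \operatorname{Exc}_*(\mathcal S,\mathcal T)\times\mathcal T\ \simeq\ \mathcal T\times\mathcal T,\qquad H\mapsto\big(\bar H(S^0),\,H(*)\big).\tag{6}$$

Under (5), the functor $T^\mu$ sends $(L_1,L_2)\in\mathcal T\times\mathcal T$ to
$$H(X)=L_1(X\wedge-)\times L_2(-).$$
Then (6) sends $H$ to $(L_1(S^0\wedge-),L_2)\simeq(L_1,L_2)$, naturally in $L_1$ and $L_2$. So $T^\mu$ is an equivalence on every fibre, and the square is a pullback. This completes the proof of the theorem. ∎

## References

- **[AC]** G. Arone and M. Ching, *Operads and chain rules for the calculus of functors*, Astérisque 338 (2011).
- **[BBC]** K. Bauer, M. Burke and M. Ching, *Tangent ∞-categories and Goodwillie calculus*, arXiv:2101.07819, revised version.
- **[Ch]** M. Ching, *Dual tangent structures for ∞-toposes*, arXiv:2101.08805.
- **[Ci]** D.-C. Cisinski, *Higher Categories and Homotopical Algebra*, Cambridge University Press, 2019.
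- **[CC]** J. R. B. Cockett and G. S. H. Cruttwell, *Differential structure, tangent structure, and SDG*, Appl. Categ. Structures 22 (2014), 331–417.
- **[G]** T. Goodwillie, *Calculus III: Taylor series*, Geom. Topol. 7 (2003), 645–711.
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
- **[HTT]** J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, Princeton University Press, 2009.
- **[KR]** J. R. Klein and J. Rognes, *A chain rule in the calculus of homotopy functors*, Geom. Topol. 6 (2002), 853–887.
- **[Le]** P. Leung, *Classifying tangent structures using Weil algebras*, Theory Appl. Categ. 32 (2017), 286–337.
- **[R]** J. Rosický, *Abstract tangent functors*, Diagrammes 12 (1984).
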